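\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}\def\T{\mathbb T}\def\Z{\mathbb Z}\def\eps{\varepsilon}
\def\cE{\mathcal E}\def\cK{\mathcal K}\def\cU{\mathcal U}\def\cC{\mathcal C}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{\textbf{Relaxation limits of finite energy solutions of the bipolar quantum hydrodynamic model}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine all relaxation limits of finite energy weak solutions of the bipolar quantum hydrodynamic model on the three-dimensional torus, for arbitrarily large data with vacuum. They are exactly the solutions of the quantum drift-diffusion system with an additional nonnegative stress that obey the energy inequality. Thus every energy dissipating weak solution of the quantum drift-diffusion system is a relaxation limit with well-prepared data. But if the initial energy is merely bounded, then every smooth positive curve of densities is a relaxation limit, and also a combined relaxation and semiclassical limit. The drift-diffusion approximation can fail even for an initial datum that does not depend on the relaxation time.
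\end{abstract}

\textbf{Key words}: Quantum hydrodynamics; relaxation limit; semiclassical limit; finite energy weak solutions; convex integration.

\section{Introduction}

The quantum hydrodynamic (QHD) model describes carrier transport in devices so small that tunneling matters. It adds the Bohm potential to the Euler--Poisson equations with momentum relaxation. For two types of carriers, in the diffusive time scale and with unit Debye length, it reads
\begin{gather}
\partial_t\rho_i+\dv J_i=0,\label{1.1}\\
\tau^2\partial_tJ_i+\tau^2\dv\frac{J_i\otimes J_i}{\rho_i}+\nabla P_i(\rho_i)
=q_i\rho_iE+\frac{\eps^2}{2}\rho_i\nabla\frac{\Delta\sqrt{\rho_i}}{\sqrt{\rho_i}}-J_i,\label{1.2}\\
E=E[\rho]=\nabla\Delta^{-1}(\rho_a-\rho_b-\cC).\label{1.3}
\end{gather}
Here $i=a,b$, $q_a=1$ and $q_b=-1$. The unknowns are the densities $\rho_i\ge0$ and the currents $J_i$. The function $\cC$ is the doping profile, $\eps>0$ is the scaled Planck constant and $\tau>0$ is the relaxation time. We work on $\T^3=\R^3/\Z^3$.

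Setting $\tau=0$ gives the quantum drift-diffusion (QDD) model
\begin{equation}
\partial_t\rho_i+\dv\Big(q_i\rho_iE-\nabla P_i(\rho_i)
+\frac{\eps^2}{2}\rho_i\nabla\frac{\Delta\sqrt{\rho_i}}{\sqrt{\rho_i}}\Big)=0,\label{1.4}
\end{equation}
and setting also $\eps=0$ gives the classical drift-diffusion (DD) model. These simpler models are used in place of \eqref{1.1}--\eqref{1.3}, and one wants to know when this is justified.

For the classical hydrodynamic model in one dimension, Marcati and Natalini \cite{MN} proved the relaxation limit for large weak solutions. For QHD the limit was proved by J\"ungel, Li and Matsumura \cite{JLM} for smooth solutions near equilibrium. Zhang, Li and Zhang \cite{ZLZ} treated the bipolar model in the same regime, for rotational flows and with no relation between $\eps$ and $\tau$.

For large data the natural class is that of finite energy weak solutions \cite{AM,DFM}, and the known limit theorems need further hypotheses. The relative energy method \cite{LT} needs well-prepared data and a smooth positive solution of \eqref{1.4}. Antonelli, Marcati and Zheng \cite{AMZ} in one dimension, and Zheng \cite{Zh} in two, assume a lower bound on the density and a bound on a higher order energy. With a viscous term, the limit holds for finite energy weak solutions without well-preparedness \cite{ACLS}. The obstacle in the inviscid case, as explained in \cite{AMZ,Zh}, is that the energy does not control oscillation and concentration in the tensor $\nabla\sqrt{\rho}\otimes\nabla\sqrt\rho$. Since the limit equation is parabolic and the damping is infinitely strong, one might still expect such defects to disappear in an initial layer.

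In the present paper we show that in three dimensions they do not, and we identify the set of limits exactly. Every defect compatible with the energy inequality occurs.

The reason is that friction acts only on the current. The usual convex integration \cite{DS,CVY,DFM} realizes a stress by oscillations of the current. A stress of order one then costs a dissipation of order $\tau^{-2}$, so it cannot survive the limit. We realize the stress by the density instead. A standing wave $\rho=A^2\sin^2kx_3$ carries the constant quantum stress $\frac12\eps^2k^2A^2\,e_3\otimes e_3$. It has no current, and has almost no mass if $k$ is large. It needs a nearly empty region to live in. Because lines in $\R^3$ have zero capacity, thin tubes can be emptied at almost no cost in energy, and the pressure of the surrounding fluid confines the wave sideways. We call such a tube a \emph{strut}.

Several ingredients have known sources. Stresses concentrated on straight tubes come from the Mikado flows of \cite{DaS}, and logarithmic profiles around thin holes from homogenization \cite{CM}. Our characterization is in the spirit of \cite{SW}. Nodal sets as a source of non-uniqueness appear in \cite{JM,MS}. Averaging and restarting of dissipative solutions are used in \cite{BFH}, and admissible solutions with prescribed data for the incompressible Euler equations were recently constructed in \cite{Eu}.

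Section 2 contains the main results and two lemmas. The proofs are given in Section 3.

\medskip\noindent\textbf{Notations.} $C$ and $c$ are generic positive constants. Integrals without a domain are over $\T^3$. We write $\|\cdot\|_p$ for the norm of $L^p(\T^3)$ and $\|\cdot\|_*$ for the dual norm of $W^{1,\infty}(\T^3)$. Inequalities between symmetric matrices are meant as quadratic forms, and $I$ is the identity matrix. Quotients such as $|J|^2/\rho$ equal $0$ where $\rho=0=J$, and $+\infty$ where $\rho=0\neq J$.

\section{Main results and Preliminary}

\subsection{Main results}

We assume throughout that $\cC\in L^\infty(\T^3)$ and
\[
P_i(\rho)=\kappa_i\rho^{\gamma_i},\qquad \kappa_i>0,\quad 1\le\gamma_i\le\tfrac53 .
\]
Let $H_i=P_i/(\gamma_i-1)$ if $\gamma_i>1$, and $H_i=\kappa_i(\rho\log\rho-\rho+1)$ if $\gamma_i=1$. A \emph{state} is a collection $z=(\rho_i,J_i)_{i=a,b}$ whose masses $m_i=\int\rho_i>0$ satisfy $m_a-m_b=\int\cC$. Put
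\begin{gather*}
\cK(z)=\sum_i\int\frac{|J_i|^2}{\rho_i},\qquad
\cU(\rho)=\sum_i\int\Big(\frac{\eps^2}2|\nabla\sqrt{\rho_i}|^2+H_i(\rho_i)\Big)+\frac12\|E\|_2^2,\\
\cE=\frac{\tau^2}2\cK+\cU,\qquad
S_i(z)=\tau^2\frac{J_i\otimes J_i}{\rho_i}+\eps^2\nabla\sqrt{\rho_i}\otimes\nabla\sqrt{\rho_i}+P_i(\rho_i)I .
\end{gather*}
The Bohm term in \eqref{1.2} equals $\frac{\eps^2}4\nabla\Delta\rho_i-\eps^2\dv(\nabla\sqrt{\rho_i}\otimes\nabla\sqrt{\rho_i})$. This leads to the following definition, which includes the case $\tau=0$.

\begin{definition}\label{def}
Let $\tau\ge0$. A \emph{subsolution} on $[0,T]$ consists of a curve of states $z(t)$ and symmetric matrix-valued measures $M_i(t)$, weakly measurable and essentially bounded in $t$. We require that $\cE(z(t))$ be bounded, that $\cK(z)\in L^1(0,T)$, that $\rho_i$ and $\tau J_i$ be weakly continuous in $L^1$, and that \eqref{1.1} and
\begin{equation}
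\tau^2\partial_tJ_i+J_i+\dv M_i=\frac{\eps^2}4\nabla\Delta\rho_i+q_i\rho_iE,
\qquad R_i:=M_i-S_i(z)\ge0\label{2.1}
\end{equation}
hold in the sense of distributions. Given a number $\cE_*$, the \emph{budget}, we define the \emph{deficit} and the \emph{reserve} by
\[
D(t)=\cE_*-\cE(z(t))-\int_0^t\cK(z)\,dt',\qquad
\sigma(t)=D(t)-\frac12\sum_i\int\tr R_i(t).
\]
A \emph{weak solution} is a subsolution with $R_i=0$. Taking $\cE_*=\cE(z(0))$, we call it \emph{admissible} if $D\ge0$ a.e., and \emph{balanced} if $D=0$ a.e.
\end{definition}

Balanced solutions satisfy the same global energy identity as smooth ones. For $\tau=0$, weak solutions are those of the QDD model \eqref{1.4}.

\begin{theorem}[\textbf{All relaxation limits}]\label{T1}
Let $\eps>0$, $T>0$ and $\cE_*$ be fixed. For a curve of states $z=(\rho,J)$ the following are equivalent.
\begin{itemize}
\item[(i)] There are $M_i$ such that $(z,M)$ is a subsolution on $[0,T]$ with $\tau=0$, and $\sigma\ge0$ a.e.\ for the budget $\cE_*$.
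\item[(ii)] Along a sequence $\tau\to0$ there are admissible weak solutions $z^\tau$ of \eqref{1.1}--\eqref{1.3} on $[0,T]$ with $\cE(z^\tau(0))\to\cE_*$ and
\[
\rho^\tau_i\to\rho_i\ \text{ in }C([0,T];L^p)\ \ (p<3),\qquad
J_i^\tau\rightharpoonup J_i\ \text{ in }L^2(0,T;L^{3/2}).
\]
\end{itemize}
If {\rm(i)} holds, the solutions in {\rm(ii)} exist for all small $\tau$ and can be chosen balanced, with continuous positive densities.
\end{theorem}

\begin{remark}
Take $R_i=0$ and $\cE_*=\cU(\rho(0))$. Then every admissible weak solution of the QDD model is a relaxation limit, whatever its size, regularity or vacuum set. The approximating data are well prepared. Indeed, lower semicontinuity and the convergence of the initial energies give $\tau^2\cK(z^\tau(0))\to0$ and $\sqrt{\rho_i^\tau(0)}\to\sqrt{\rho_i(0)}$ strongly in $H^1$.
\end{remark}

If the initial energy is only bounded, the limit is arbitrary. This holds uniformly in both parameters.

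\begin{theorem}[\textbf{Arbitrary relaxation and semiclassical limits}]\label{T2}
Let $\bar\rho_a,\bar\rho_b$ be smooth and positive on $[0,T]\times\T^3$, with constant masses satisfying $m_a-m_b=\int\cC$. There is a constant $\cE_*$ such that, for all $\eps,\tau\in(0,1]$, $p<3$ and $\eta>0$, the system \eqref{1.1}--\eqref{1.3} has a balanced weak solution on $[0,T]$ with continuous positive densities and
\[
\cE(z(0))\le\cE_*,\qquad \sup_{0\le t\le T}\|\rho_i(t)-\bar\rho_i(t)\|_p\le\eta .
\]
\end{theorem}

Letting $\tau\to0$, with $\eps$ fixed or tending to zero in any way, we obtain limits that solve neither the QDD nor the DD model. The failure is not caused only by the dependence of the data on $\tau$.

\begin{theorem}[\textbf{Failure for a fixed initial datum}]\label{T3}
Let $\eps>0$, $\cC=0$, $P_a=P_b$ and $0<T_0<T$. Let $\bar\rho$ be any smooth positive function on $[T_0,T]\times\T^3$ with $\int\bar\rho(t)=1$. There is a density $\rho_0\in C^1(\T^3)$ of finite energy such that, for all small $\tau$, the problem \eqref{1.1}--\eqref{1.3} with initial data
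\[
\rho_a=\rho_b=\rho_0,\qquad J_a=J_b=0
\]
has a balanced weak solution on $[0,T]$ with $\rho^\tau_i\to\bar\rho$ in $C([T_0,T];L^p)$ for all $p<3$.
\end{theorem}

\begin{remark}
The density $\rho_0$ vanishes on finitely many planes, so there is no conflict with \cite{LT}. The datum is itself a stationary solution for every $\tau$. Hence a family of balanced solutions with this datum need not converge at all.
\end{remark}

\begin{remark}
Our solutions are in general rotational, as allowed in \cite{ZLZ,DFM,LT}, and admissibility refers to the total energy. We do not decide the relaxation limit in the smaller class of solutions generated by a wave function \cite{AM}. The construction of struts does not apply in dimensions one and two.
\end{remark}

\subsection{Some lemmas}

In a compressible flow an error cannot be hidden in the pressure. We therefore need an inverse of the divergence with nonnegative values and an $L^1$ bound.

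\begin{lemma}\label{Lpos}
For $g\in L^1(\T^3;\R^3)$ with $\int g=0$ there is a symmetric $A\ge0$ with $\dv A=g$ and $\|A\|_1\le C\|g\|_1$. If $g$ is continuous in $x$ and in a parameter, so is $A$. If $g$ is $1/n$-periodic, one can take $A$ to be $1/n$-periodic with $\|A\|_1\le C\|g\|_1/n$.
\end{lemma}

\begin{proof}
Let $\zeta$ be the convolution of $e^{-|y|}$ with two copies of the indicator of $[-\frac12,\frac12]^3$, normalized so that $\int_{\R^3}\zeta=1$. Then $\zeta$ is even and $|\nabla\zeta|\le\zeta$. Moreover $\nabla\hat\zeta=0$ on $\Z^3$ and $\hat\zeta=0$ on $\Z^3\setminus\{0\}$. Hence the periodization of $y\zeta$ is $0$, and that of $y\otimes\nabla\zeta$ is $-I$. Put
\[
c(x,y)=|g(x)|\zeta(y)-g(x)\cdot\nabla\zeta(y)\ge0,\qquad
A(x)=\int_{\R^3}\!\int_0^1c(x-sy,y)\,y\otimes y\,ds\,dy .
\]
Then $A\ge0$, $\|A\|_1\le C\|g\|_1$, and
\[
\dv A=\int_{\R^3}\big(c(x,y)-c(x-y,y)\big)y\,dy=g-\int g=g .
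\]
Continuity is clear from the formula. The last assertion follows by scaling.
\end{proof}

The next lemma is a version of a known convex integration result \cite{DS,CVY}. We give the proof because we need the friction term and the exact energy.

\begin{lemma}\label{Lci}
Let $\rho>0$, $J$ and $R>0$ be continuous on $(0,T)\times\T^3$, with $\int(\rho+|J|^2/\rho+\tr R)$ bounded in $t$. For every $\eta>0$ there is $w\in C([0,T];H^{-1})$ with $w(0)=0$, $\dv w=0$ and $\sup_t\|w\|_{H^{-1}}\le\eta$, such that $\hat J=J+w$ satisfies
\begin{gather*}
\partial_tw+w+\dv\frac{\hat J\otimes\hat J}{\rho}=\dv\Big(\frac{J\otimes J}{\rho}+R\Big),\\
\int\frac{|\hat J|^2}\rho=\int\Big(\frac{|J|^2}\rho+\tr R\Big)\quad\text{for a.e. }t.
\end{gather*}
\end{lemma}

\begin{proof}
We describe one step of an iteration. Choose a compact time slab carrying half of $\iint\tr R$, and cut it into small space-time boxes $Q_j$. Let $\rho_j,u_j,R_j$ be the values of $\rho$, $u=J/\rho$, $R$ at the centre of $Q_j$. Let $r_j$ be the largest eigenvalue of $R_j$, with unit eigenvector $e_j$, and let $k_j\perp e_j$ be a unit vector. Take $\chi_j\in C_c^\infty(Q_j)$ with $0\le\chi_j\le1$ and $\iint\chi_j^2\ge|Q_j|/2$. For large $N$ set
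\begin{gather*}
\Omega_j=N^{-1}(\rho_jr_j/2)^{1/2}\chi_j\sin\big(Nk_j\cdot(x-u_jt)\big)(e_j\otimes k_j-k_j\otimes e_j),\\
w_j=\dv\Omega_j,\qquad
U_j=u_j\otimes w_j+w_j\otimes u_j-\mathcal R\dv(\partial_t+u_j\cdot\nabla+1)\Omega_j .
\end{gather*}
Here $\mathcal R$ is the usual Fourier multiplier of order $-1$ that inverts the divergence and has symmetric, mean-free values \cite{DS}. The operator $\mathcal R\dv$ is bounded on $C^{1/2}$, so the last term is $O(N^{-1/2})$ uniformly.

The sums $w=\sum w_j$ and $U=\sum U_j$ satisfy
\[
\dv w=0,\qquad \partial_tw+w+\dv U=0,\qquad \int U\,dx=0,\qquad \sup_t\|w\|_{H^{-1}}=O(1/N).
\]
Put $J'=J+w$ and $R'=R+U+(J\otimes J-J'\otimes J')/\rho$. On $Q_j$ we have
\[
R'=R_j-\tfrac12r_j\chi_j^2\cos^2(\cdots)\,e_j\otimes e_j+o(1),
\]
where $o(1)$ is small if the boxes are small and then $N$ is large. Hence $R'>0$. Since $w\rightharpoonup0$ as $N\to\infty$ and $r_j\ge\frac13\tr R_j$, we can also arrange that
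\[
\iint\frac{|w|^2}\rho\le\iint\tr R,\qquad \iint\tr R'\le\frac{49}{50}\iint\tr R .
\]
The quantity $\int(|J|^2/\rho+\tr R)\,dx$ is unchanged at every time.

Now iterate, with the $n$-th increment smaller than $2^{-n}\eta$ in $C([0,T];H^{-1})$. The stresses tend to $0$ in $L^1$ geometrically. So the currents converge in $L^2(\rho^{-1}dx\,dt)$, and the limit has the stated properties.
\end{proof}

\section{The proof of main results}

\subsection{Reformulation of original problem}

The function $G_i=H_i-\frac32P_i$ is convex and bounded below, because $\gamma_i\le\frac53$. In terms of it,
\begin{equation}
\sigma(t)=\cE_*-\sum_i\int\Big(\frac12\tr M_i+G_i(\rho_i)\Big)-\frac12\|E\|_2^2-\int_0^t\cK\,dt'.\label{3.1}
\end{equation}
So $\sigma$ is concave in $(z,M)$. Also $S_i$ is convex in $z$, since $\nabla\sqrt\rho\otimes\nabla\sqrt\rho=\nabla\rho\otimes\nabla\rho/(4\rho)$. Therefore the inequality $M_i\ge S_i(z)$ is preserved under averaging and under weak limits.

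A bound on $\cU$ bounds $\rho_i$ in $W^{1,3/2}\cap L^3$. On such sets, convergence in $\|\cdot\|_*$ implies convergence in $L^p$ for $p<3$. A bound on $\cU$ and on $\int_0^T\cK$ bounds $J_i$ in $L^2(0,T;L^{3/2})$. By \eqref{1.1}, the densities then have a modulus of continuity in time, in $L^p$ for $p<3$, that does not depend on $\tau$.

\begin{lemma}\label{Lcomp}
{\rm(a)} The implication {\rm(ii)}$\Rightarrow${\rm(i)} of Theorem \ref{T1} holds.

{\rm(b)} Let $\tau>0$. A subsolution on $[0,t_0]$ can be continued to all later times so that $\sigma(t)\ge D(t_0)$ for a.e.\ $t>t_0$. If $\cC=0$, $P_a=P_b$ and the two species coincide at time $t_0$, they can be kept identical.
\end{lemma}

\begin{proof}
(a) The tensors $S_i(z^\tau)$ are bounded in $L^\infty(0,T;L^1)$. Let $M_i$ be a weak-$*$ limit. We have $\rho_i^\tau E^\tau\to\rho_iE$ in $L^1$ and $\tau^2J_i^\tau\to0$. Convexity gives \eqref{2.1} with $\tau=0$. Lower semicontinuity in \eqref{3.1} gives $\sigma\ge0$.

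(b) Mollify $z(t_0)$ with the heat kernel at time $1/n$. Let $X_n$ be the space of vector trigonometric polynomials of degree at most $n$. Seek $J_i=\rho_iu_i$ with $u_i(t)\in X_n$, where \eqref{1.1} holds exactly and \eqref{1.2} is tested against $X_n$. The initial $u_i$ is the $L^2(\rho_i\,dx)$-projection of the mollified velocity.

The density is obtained from $u_i$ by characteristics and is smooth and positive. A contraction argument gives a unique local solution. Testing with $u_i$ gives the energy identity. The densities stay in a compact subset of $L^1$, and a nonzero element of $X_n$ vanishes only on a null set. Hence $\int\rho_i|u_i|^2\ge c_n\|u_i\|_2^2$, and the solution is global.

By convexity the initial energies are at most $\cE(z(t_0))+o(1)$. Let $n\to\infty$ along a subsequence, as in (a). For fixed $\tau$ the currents converge weakly, locally uniformly in time, by the momentum equation. The limit is the required continuation. Symmetry between the species is preserved by uniqueness for each $n$.
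\end{proof}

An \emph{approximate subsolution} is defined as in Definition \ref{def}, with an error $f_i\in L^\infty(0,T;L^1)$ added to the right side of the equation in \eqref{2.1}. We write $\|f\|_1=\sum_i\|f_i\|_1$.

Let $Z_i\in W^{2,\infty}(0,T;\R^3)$. Translate species $i$ by setting
\[
\rho_i^Z=\rho_i(t,x-Z_i),\qquad J_i^Z=(J_i+\rho_iZ_i')(t,x-Z_i),\qquad R_i^Z=R_i(t,\cdot-Z_i).
\]
This is again an approximate subsolution, with error
\begin{equation}
f_i^Z=f_i(\cdot-Z_i)+\rho_i^Z(\tau^2Z_i''+Z_i')+q_i\rho_i^Z\big(E(\cdot-Z_i)-E[\rho^Z]\big).\label{3.2}
\end{equation}
Since $\rho_i$ and $\nabla E$ are bounded in $L^2$, the last bracket vanishes at $Z=0$ and is Lipschitz in $Z$ with values in $L^2$. Moreover
\begin{equation}
|D^Z(t)-D(t)|\le C\sup_{[0,t]}\big(|Z|+|Z'|+|Z'|^2\big).\label{3.3}
\end{equation}
Here and in the next lemma, $C$ depends on $T$, on $\eps$ and on bounds for $\cE$ and $\int_0^T\cK$, but not on $\tau\in(0,1]$.

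\begin{lemma}\label{Lclean}
Suppose an approximate subsolution satisfies $\|f(t)\|_1\le\phi(t)\le1$, with $\phi$ nondecreasing. Then there is a subsolution $(\tilde z,\tilde R)$ with $\tilde z(0)=z(0)$ and
\[
\|\tilde\rho-\rho\|_*+\frac{\|\tilde J-J\|_*}{1+\|J\|_1}+|\tilde D-D|
+\sum_i\Big|\int\tr\tilde R_i-\int\tr R_i\Big|\le C\phi(t).
\]
If $\rho_i$ is smooth and positive and $J_i,R_i,f_i$ are continuous on $(0,T)\times\T^3$, then $\tilde\rho_i>0$, and $\tilde\rho_i,\nabla\tilde\rho_i,\tilde J_i,\tilde R_i$ are continuous there.
\end{lemma}

\begin{proof}
By \eqref{3.2}, the conditions $\int f_i^Z=0$ form a system of ordinary differential equations
\[
\tau^2Z''+Z'=g(t,Z),\qquad |g(t,0)|\le C\phi(t),
\]
with $g$ Lipschitz in $Z$. Solve it with $Z(0)=Z'(0)=0$. Then $|Z'(t)|\le\sup_{[0,t]}|g|$, and Gronwall's inequality gives $|Z|+|Z'|+\tau^2|Z''|\le C\phi$. Thus $f_i^Z$ has zero mean and $\|f_i^Z\|_1\le C\phi$. Add to $R_i^Z$ the tensor of Lemma \ref{Lpos} for $-f_i^Z$, and use \eqref{3.3}.
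\end{proof}

\subsection{The construction of struts}

In this subsection $\eps$ and $\tau$ are fixed. The substitution $t\to\tau^2t$, $J\to J/\tau^2$ reduces matters to $\tau=1$, at the price of multiplying $\eps^2$, the pressures and the electric force by $\tau^2$. These constants play no role, so we take $\tau=1$.

Call an approximate subsolution \emph{regular} if, on $(0,T)\times\T^3$, the fields $\rho_i>0$ and $J_i$ are smooth and $R_i,f_i$ are continuous. The following lemma is the main point of the paper. It moves a rank-one part of $R_i$ into the quantum stress and leaves the dissipation $\cK$ almost unchanged.

\begin{lemma}\label{Lstrut}
Let $(z,R,f)$ be regular. Let $\mathcal I\Subset(0,T)$ be an open interval, $\beta\in C_c^\infty(\mathcal I\times\T^3)$, and $e$ a unit vector parallel to an integer vector. Suppose $R_i\ge\eps^2\beta^2e\otimes e$ for one species $i$. Then for every $\eta>0$ there is a regular $(z',R',f')$, equal to $(z,R,f)$ for $t\notin\mathcal I$, such that
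\[
R_i'=R_i-\eps^2\beta^2e\otimes e+\eps^2B,\quad B\ge0,\qquad R'_j=R_j\ \ (j\ne i),
\]
and, at all times,
\begin{multline*}
\|B\|_1+\|f'-f\|_1+\|z'-z\|_1+|\cK(z')-\cK(z)|\\
+\Big|\cE(z')-\cE(z)-\frac{\eps^2}2\int\beta^2\Big|\le\eta .
\end{multline*}
\end{lemma}

\begin{proof}
We drop the index $i$. The quantum terms in \eqref{2.1} combine into $\eps^2\dv Q(\rho)$ on the left side, where
\[
Q(\rho)=\nabla\sqrt\rho\otimes\nabla\sqrt\rho-\tfrac14\nabla^2\rho .
\]
For smooth $v$ we have
\begin{equation}
Q(v^2)=\tfrac12(\nabla v\otimes\nabla v-v\nabla^2v),\qquad
\dv Q(v^2)=\Delta v\,\nabla v-\tfrac12\nabla(v\Delta v).\label{3.4}
\end{equation}
Fix $\theta\in C_c^\infty(\mathcal I)$ with $0\le\theta\le1$ and $\theta=1$ on the time support of $\beta$. All estimates below are uniform in $t$.

\medskip
\textbf{Step 1. Collecting the stress in tubes.}
For an integer $n$ let $\Gamma=\{x:nx\in\R e+\Z^3\}$. This is a finite, $1/n$-periodic union of parallel closed lines. Choose $r_1>0$ so that their $3r_1$-neighbourhoods are disjoint embedded tubes. In each tube use coordinates $(y,s)$, with $y\in\R^2$ transversal and $s$ along $e$.

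For $\delta\ll r_1$ let $w=\delta^{-2}\chi(y/\delta)^2$. Here $\chi$ is smooth, radial, supported in $\{|y|<1\}$, and normalized so that $\int w=1$. Then $e\cdot\nabla w=0$. Lemma \ref{Lpos} gives $A_\pm\ge0$ with
\[
\dv A_\pm=\pm(w-1)e,\qquad \|A_\pm\|_1\le C/n .
\]
Put $g=e\cdot\nabla(\beta^2)$, $g_0=\theta(t)\sup|g|$ and $B_1=(g_0+g)A_-+g_0A_+\ge0$. Then
\begin{equation}
\dv(\beta^2w\,e\otimes e+B_1)=\dv(\beta^2e\otimes e)+A_-\nabla g,\label{3.5}
\end{equation}
and
\[
\|B_1\|_1+\|A_-\nabla g\|_1+\Big|\int\beta^2(w-1)\Big|\le C/n,
\]
with $C$ independent of $\delta$.

Fix $n$ so that $C/n$ is much smaller than $\eta$. From now on constants may depend on $n$. The remaining parameter is $L=\log(r_1/\delta)\to\infty$. Unless another norm is named, $O(1/L)$ refers to $L^1(\T^3)$.

\medskip
\textbf{Step 2. Emptying the tubes.}
Let $\varpi$ be a smooth radial probability density on $\R^2$ supported in $\{1<|y|<2\}$. Set $\nu_r(y)=2\pi L^{-1}r^{-2}\varpi(y/r)$. Let $h$ be the radial solution of
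\[
-\Delta_yh=\nu_\delta-\nu_{r_1},\qquad h=0\ \text{ for }|y|\ge2r_1 .
\]
Then $h=1$ for $|y|\le\delta$, and $h$ decreases in $|y|$. For $|y|\le2r_1$,
\[
|\nabla h|\le\frac1{L|y|},\qquad h\le\frac1L\log\frac{2r_1}{|y|}.
\]
In particular $\|\nabla h\|_2^2=O(1/L)$, and $h=O(1/L)$ in $W^{1,1}$ and in $L^4$.

With $v=\sqrt\rho$, define
\[
\alpha(t,s)=\theta(t)\big(v(t,0,s)-L^{-3}\big)\ge0,\qquad v_1=v-\alpha h .
\]
Write $v_1=(1-\theta h)v+\theta h\,(L^{-3}+O(|y|))$, and let $\mathcal N=\{|y|\le\sqrt\delta\}$. Off $\mathcal N$ we have $h\le\frac12+C/L$ and $h|y|\le C/L$. Hence, for large $L$,
\begin{equation}
v_1\ge\tfrac12L^{-3}\ \text{ everywhere},\qquad v_1\ge c\ \text{ off }\mathcal N .\label{3.6}
\end{equation}

We have $\Delta v_1=u+\alpha\nu_\delta$, where $u=\Delta v-h\,\partial_s^2\alpha-\alpha\nu_{r_1}$. The functions $v_1$ and $u$ are bounded, and differ from $v$ and $\Delta v$ by $O(1/L)$ in $W^{1,1}$. By \eqref{3.4},
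\[
\dv Q(v_1^2)=\dv Q(\rho)+\alpha\nu_\delta\nabla v_1-\tfrac12\nabla(v_1\alpha\nu_\delta)+O(1/L).
\]
Furthermore $\alpha\nu_\delta\nabla v_1=-\alpha^2\nu_\delta\nabla h+O(1/L)$. Let
\[
\pi_0(y)=\int_{|y|}^\infty\nu_\delta(r)|h'(r)|\,dr\ge0,\qquad\text{so that}\quad\nabla\pi_0=\nu_\delta\nabla h .
\]
This function vanishes for $|y|\ge2\delta$. On $\{|y|\le\delta\}$ it equals its maximum $c_0(L\delta)^{-2}$, where $c_0>0$ depends only on $\varpi$. So $\|\pi_0\|_1\le CL^{-2}$. With $\Pi=\alpha^2\pi_0+\frac12v_1\alpha\nu_\delta\ge0$ we obtain
\begin{equation}
\dv\big(Q(v_1^2)+\Pi I\big)=\dv Q(\rho)+O(1/L),\qquad\Pi=O(1/L).\label{3.7}
\end{equation}
On the set $\mathcal T=\{|y|\le\delta\}\cap\operatorname{supp}\beta$ we have $\theta=h=1$, and therefore
\begin{equation}
\Pi\ge c(L\delta)^{-2},\qquad v_1\le2L^{-3},\qquad|\nabla v_1|\le C\qquad\text{on }\mathcal T .\label{3.8}
\end{equation}

\medskip
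\textbf{Step 3. The standing wave.}
Choose $k\in[L^2/\delta,2L^2/\delta]$ such that $\sin ks$ is periodic on each line of $\Gamma$. Put
\[
\psi=A\sin ks,\qquad A=\frac{\sqrt2}{k\delta}\,\beta\,\chi(y/\delta),\qquad\rho_2=v_1^2+\psi^2 .
\]
In the first formula of \eqref{3.4} the mixed terms cancel, and
\[
Q(\psi^2)=\beta^2w\,e\otimes e+F,\qquad F=\tfrac12\sin^2ks\,(\nabla A\otimes\nabla A-A\nabla^2A).
\]
The tensor $F$ is supported in $\mathcal T$, and $|F|\le CL^{-4}\delta^{-2}$. By \eqref{3.8}, $\Pi I-F\ge0$ for large $L$. This is the sideways confinement of the wave.

Next, $Q(\rho_2)+V=Q(v_1^2)+Q(\psi^2)$, where
\[
V=\frac{(v_1\nabla\psi-\psi\nabla v_1)\otimes(v_1\nabla\psi-\psi\nabla v_1)}{v_1^2+\psi^2}\ge0
\]
is supported in $\mathcal T$. We have $|\nabla\psi|^2\le C\delta^{-2}(\beta^2\chi^2+L^{-4})$ and $\psi^2\ge cL^{-4}\beta^2\chi^2\sin^2ks$. Together with \eqref{3.8} this gives
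\[
\tr V\le C\delta^{-2}\Big(\min\{1,(L\sin ks)^{-2}\}+L^{-4}\Big)+C\qquad\text{on }\mathcal T .
\]
The mean of the minimum over a period is at most $C/L$. Hence $V=O(1/L)$.

Thus $B_2=\Pi I-F+V$ is nonnegative and is $O(1/L)$. By \eqref{3.7},
\begin{equation}
\dv\big(Q(\rho_2)+B_2\big)=\dv Q(\rho)+\dv(\beta^2w\,e\otimes e)+O(1/L).\label{3.9}
\end{equation}
Since $\int\tr Q(\rho_2)=\int|\nabla\sqrt{\rho_2}|^2$, we also get
\begin{equation}
\int|\nabla\sqrt{\rho_2}|^2=\int|\nabla\sqrt\rho|^2+\int\beta^2w+O(1/L).\label{3.10}
\end{equation}

\medskip
\textbf{Step 4. The remaining terms.}
Let $\ell(t)=\int\rho/\int\rho_2$ and define
\[
\rho'=\ell\rho_2,\qquad J'=J-\nabla\Delta^{-1}\partial_t(\rho'-\rho),\qquad B=B_1+\ell B_2 .
\]
Then \eqref{1.1} holds. Define $f'$ by the momentum equations. Nothing has changed for $t\notin\mathcal I$.

The function $\ell-1$ and its first two derivatives are $O(1/L)$. The tensor $Q$ is homogeneous of degree one, and the right side of \eqref{3.9} is bounded in $L^1$. So \eqref{3.5} and \eqref{3.9} show that the quantum term and the change of $R$ together contribute $\eps^2A_-\nabla g+O(1/L)$ to $f'-f$.

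For $j\le2$ we have $|\partial_t^j(\rho'-\rho)|\le C(h+1/L)$, which is $O(1/L)$ in $L^4$. Hence $J'-J$, $\partial_t(J'-J)$ and $E'-E$ are $O(1/L)$ in $W^{1,4}\subset L^\infty$. Also
\[
\|\nabla(\rho'-\rho)\|_1\le C/L,\qquad\int_{\mathcal N}\big(1+|\nabla\rho'|+|\nabla J'|\big)\le C\sqrt\delta .
\]
By \eqref{3.6}, $c\le\rho'\le C$ off $\mathcal N$, and $cL^{-6}\le\rho'\le C$ on $\mathcal N$. Therefore $\dv(J\otimes J/\rho+P(\rho)I)$ changes by $O(1/L)$ off $\mathcal N$, and by $O(L^{12}\sqrt\delta)$ on $\mathcal N$. The latter is exponentially small in $L$.

The same splitting shows that $\cK$ and $\int H(\rho)$ change by $O(1/L)$. So do the electric energy and the electric force on each species. In view of \eqref{3.10}, the lemma follows for large $L$.
\end{proof}

We can now turn any subsolution with a positive reserve into a weak solution.

\begin{proposition}\label{Preal}
Let $\eps,\tau>0$. Let $z$ be a subsolution on $[0,T]$ with budget $\cE_*$ and $\sigma\ge\omega$ a.e., where $\omega$ is continuous, nondecreasing and positive on $(0,T]$. For every $\eta>0$ there is a weak solution $\hat z$ with $\hat z(0)=z(0)$, $\sup_t\|\hat z-z\|_*\le\eta$, and
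\[
\cE(\hat z(t))+\int_0^t\cK(\hat z)\,dt'=\cE_*\qquad\text{for a.e. }t .
\]
Its densities are continuous and positive on $(0,T)\times\T^3$.
\end{proposition}

\begin{proof}
Again $\tau=1$. Let $\mu_*=\eta_1\min\{t,\omega\}$, with $\eta_1$ so small that
\[
D_*:=\mu_*+2\int_0^t\mu_*\,dt'\le\omega/4 .
\]
Let $\phi=\eta_2\mu_*$, where $\eta_2$ will be chosen small at the end. The constants $C$ below do not depend on $\eta_2$.

\medskip
\textbf{Step 1. Smoothing in space.}
Let $\delta''=\phi$ and $\delta(0)=\delta'(0)=0$. Apply the translation $Z_a=Z_b=\delta(t)y$, and average $(z^Z,M^Z)$ over $y\in\R^3$ against the standard Gaussian. By convexity, \eqref{3.2} and \eqref{3.3}, we get an approximate subsolution $(z^1,M^1,f^1)$ with
\begin{equation}
\|f^1\|_1+\|z^1-z\|_*\le C\phi,\qquad\sigma^1\ge\omega-C\phi .\label{3.11}
\end{equation}
For $t>0$ the densities $\rho^1_i$ are positive, and $z^1$ is continuous together with all its $x$-derivatives. The fields $M^1_i$ and $f^1_i+q_i\rho_i^1E^1$ are smooth in $x$, with bounds locally uniform in $t>0$.

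\medskip
\textbf{Step 2. Smoothing in time.}
Take a locally finite smooth partition of unity $\chi_k$ on $(0,T)$, with compact supports, and nonnegative time mollifiers $\varrho_k$. Put
\[
Y^\sharp=\sum_k(\chi_kY)*\varrho_k,\qquad Y^\flat=\sum_k(\chi_k'Y)*\varrho_k ,
\]
so that $\partial_tY^\sharp=(\partial_tY)^\sharp+Y^\flat$. The operation $\sharp$ preserves order. For continuous $Y$, both $Y^\sharp-Y$ and $Y^\flat$ can be made smaller than any given positive continuous function of $t$, by making the $\varrho_k$ narrow. The same holds for $\partial_tY^\flat$ if $\partial_tY$ is continuous. Define
\[
\rho^2_i=m_i+(\rho^1_i-m_i)^\sharp,\qquad
J^2_i=(J^1_i)^\sharp-\nabla\Delta^{-1}(\rho^1_i-m_i)^\flat,\qquad
M^2_i=(M^1_i)^\sharp+\phi I .
\]
Then \eqref{1.1} holds. The lower bound $S_i(z^1)$ for $M_i^1$ is continuous. So is the upper bound for $\sum_i\int\tr M^1_i$ given by \eqref{3.1} and \eqref{3.11}. Hence, for narrow mollifiers, we obtain a regular approximate subsolution that still satisfies \eqref{3.11}, with a larger $C$.

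\medskip
\textbf{Step 3. Inserting struts.}
For small $\eta_2$ the reserve now exceeds $D_*$. Add a positive continuous multiple $c(t)I$ to each $R_i$, so that $\sigma=D_*$ and $R_i>0$. Rational directions are dense. A partition of unity by squares therefore gives a locally finite sum with
\[
0\le R_i-\eps^2\sum_k\beta_{ik}^2\,e_{ik}\otimes e_{ik}\le\phi I,
\]
where $\beta_{ik}\in C_c^\infty((0,T)\times\T^3)$ and the directions $e_{ik}$ are rational.

Apply Lemma \ref{Lstrut} to these terms one after another, on a locally finite family of intervals $\mathcal I_{ik}$, with accuracy $2^{-k}\inf_{\mathcal I_{ik}}\phi$. At each step the gain in $\cE$ equals the loss in $\frac12\int\tr R_i$, up to that accuracy. We reach a regular approximate subsolution with
\[
\|f\|_1+\sum_i\int\tr R_i+|D-D_*|\le C\phi,
\]
which is within $C\phi$ of the original $z$ in $\|\cdot\|_*$. By Lemma \ref{Lclean} we may replace it by a continuous subsolution with $f=0$ and the same bounds.

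\medskip
\textbf{Step 4. Closing the energy balance.}
Let $\mu$ solve $\mu+2\int_0^t\mu\,dt'=D$, that is,
\[
\mu(t)=D(t)-2\int_0^te^{-2(t-t')}D(t')\,dt' .
\]
Then $|\mu-\mu_*|\le C\phi$. So $\mu>\frac12\sum_i\int\tr R_i$ on $(0,T)$ if $\eta_2$ is small. Add a positive multiple $c(t)I$ to each $R_i$ to obtain equality, and apply Lemma \ref{Lci} to each species.

This gives a weak solution with the same densities. For a.e.\ $t$ its energy is larger by $\mu$, and its dissipation $\cK$ by $2\mu$. Its deficit is therefore $D-\mu-2\int_0^t\mu\,dt'=0$. It is continuous in $\|\cdot\|_*$, and its energy is bounded at all times by lower semicontinuity. Since $\phi(0+)=0$, it attains the datum $z(0)$.
\end{proof}

Suppose $\cE_*>\cE(z(0))$. We can then restart $\hat z$ at an arbitrarily small time $t_0>0$ at which the energy identity holds. The shifted solution $\hat z(t_0+\cdot)$ is balanced. Its initial energy is at most $\cE_*$ and tends to $\cE_*$ as $t_0\to0$. We call this the \emph{shift argument}.

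\subsection{The asymptotical limits}

\noindent\textbf{The proof of the characterization} (Theorem \ref{T1}).
By Lemma \ref{Lcomp} it remains to prove (i)$\Rightarrow$(ii). Fix $\eta>0$. Mollify $(z,M)$ with the heat kernel in space and with a smooth average over $[t,t+\delta]$ in time. This gives smooth $(z_\delta,M_\delta)$ on $[0,T-\delta]$ with positive densities. By convexity, $M_{i,\delta}\ge S_i(z_\delta)$ for $\tau=0$, and the reserve is at least $-o(1)$ as $\delta\to0$.

For $\tau>0$, add $\tau^2J_{i,\delta}\otimes J_{i,\delta}/\rho_{i,\delta}$ to $M_{i,\delta}$. We get an approximate subsolution with parameter $\tau$ and error
\[
f_i=q_i\big((\rho_iE)_\delta-\rho_{i,\delta}E[\rho_\delta]\big)
+\tau^2\Big(\partial_tJ_{i,\delta}+\dv\frac{J_{i,\delta}\otimes J_{i,\delta}}{\rho_{i,\delta}}\Big).
\]
Since $\rho\in C([0,T];L^2)$, we have $\|f\|_1\le o(1)+C_\delta\tau^2$ uniformly in $t$.

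Choose $\delta\le\eta$ small, and then let $\tau$ be any sufficiently small number. The constant in Lemma \ref{Lclean} does not depend on $\tau$ or $\delta$. That lemma therefore gives a subsolution whose reserve, for the budget $\cE_*+\eta$, is at least $\eta/2$. Continue it to $[0,T+1]$ by Lemma \ref{Lcomp}(b). Then apply Proposition \ref{Preal} and the shift argument.

For all small $\tau$ we obtain balanced weak solutions with $|\cE(z^\tau(0))-\cE_*|\le\eta$. On $[0,T-\delta]$ they are as close to $z$ as we wish, in $C_tL^p$ for the densities and in $L^1_t$ with values in $\|\cdot\|_*$ for the currents. The interval $[T-\delta,T]$ is covered by the uniform modulus of continuity of the densities and the bound on the currents in $L^2(0,T;L^{3/2})$. Letting $\eta\to0$ along a diagonal completes the proof. \qed

\bigskip
\noindent\textbf{The proof of arbitrary limits} (Theorem \ref{T2}).
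Extend $\bar\rho_i$ smoothly to $[0,T+1]$, keeping positivity and the masses. Put
\[
\bar J_i=-\nabla\Delta^{-1}\partial_t\bar\rho_i+c_i(t),\qquad
\tau^2c_i'+c_i=q_i\int\bar\rho_iE[\bar\rho],\quad c_i(0)=0 .
\]
Then $c_i$ and $\tau^2c_i'$ are bounded uniformly in $\tau$. With $M_i=S_i(\bar z)$ we get an approximate subsolution whose errors have zero mean and are bounded in $L^1$, uniformly in $\eps,\tau\in(0,1]$.

By Lemma \ref{Lpos}, $\bar z$ is thus a subsolution with $\sigma\ge1$ for a budget $\cE_*$ independent of $\eps$ and $\tau$. Apply Proposition \ref{Preal} and the shift argument. For each fixed $\eps$, sufficient closeness in $\|\cdot\|_*$ gives the required closeness in $L^p$. \qed

\bigskip
\noindent\textbf{The proof of failure for a fixed datum} (Theorem \ref{T3}).
We build a subsolution in which both species coincide. Then $E=0$, so averages of subsolutions are subsolutions and we may drop the index $i$. Let $T_1=T_0/2$ and let $N$ be a large integer. The constants $c,C$ do not depend on $N$ or on $\tau\le1$.

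\medskip
\textbf{Step 1. The datum.}
Let $\Psi\ge0$ minimize
\[
\int_0^1\Big(\frac{\eps^2N^2}2|\Psi'|^2+H(\Psi^2)\Big)dy\quad\text{over }\Psi\in H^1_0(0,1),\quad\int_0^1\Psi^2dy=1 .
\]
It satisfies $\frac12\eps^2N^2\Psi''=(H'(\Psi^2)-\lambda)\Psi$ for some constant $\lambda$. As $N\to\infty$, $\Psi\to\sqrt2\sin\pi y$ in $H^1$, and hence in $C^1[0,1]$ by the equation.

Extend $\Psi$ with period one and put $\rho_0(x)=\Psi(Nx_1)^2\in W^{2,\infty}(\T^3)$. The first integral of the equation says that $\eps^2Q_{11}(\rho_0)+P(\rho_0)$ is constant. So $z_0=(\rho_0,0)$ is a stationary weak solution. We take the budget $\cE_*=\cE(z_0)\le CN^2$.

\medskip
\textbf{Step 2. Gaining energy at the nodes.}
For $0\le t\le T_1$ let $X=(t/T_1)^3/(8N)$. Let $z^\pm$ be the translates of $z_0$ by $\pm Xe_1$, and let $z^X$ be their average, with the averaged tensor $M$. By \eqref{3.2} its error is
\[
f=\tfrac12(\tau^2X''+X')(\rho^+-\rho^-)e_1 .
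\]
It has zero mean, and $\|f\|_1\le C(X''+X')NX\le Ct^4$. The translations cost at most $Ct^4$ in kinetic energy and dissipation. By Lemma \ref{Lpos}, $z^X$ is a subsolution with
\begin{equation}
\sigma(t)\ge-Ct^4 .\label{3.12}
\end{equation}

Its deficit is much larger. With $v_\pm=\sqrt{\rho^\pm}$,
\[
\tfrac12\big(|\partial_1v_+|^2+|\partial_1v_-|^2\big)-\big|\partial_1\sqrt{\rho^X}\big|^2
=\frac{(v_+\partial_1v_--v_-\partial_1v_+)^2}{2(v_+^2+v_-^2)} .
\]
Within distance $X$ of each of the $N$ nodal planes of $\rho_0$, we have $\partial_1v_-\ge cN$ and $\partial_1v_+\le-cN$. The right side is at least $cN^2$ there. Hence, for large $N$,
\begin{equation}
D(t)\ge cN^3X-Ct^4\ge cN^2t^3 .\label{3.13}
\end{equation}

For $n\ge1$ let $z_n$ follow $z^X$ up to time $t_n=2^{-n}T_1$, and continue it by Lemma \ref{Lcomp}(b). Its reserve satisfies \eqref{3.12} before $t_n$. By \eqref{3.13} it is at least $cN^2t_n^3$ afterwards. Put
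\[
(z,M)=\sum_{n\ge1}2^{-n}(z_n,M_n).
\]
For $t_n<t\le2t_n$, concavity of the reserve gives $\sigma(t)\ge c\,2^{-n}N^2t_n^3-Ct^4$. For $t>T_1$ every $z_n$ has been restarted. So for large $N$, uniformly in $\tau$,
\begin{equation}
\sigma(t)\ge cN^2\min\{t,T_1\}^4\qquad\text{for a.e. }t\in(0,T).\label{3.14}
\end{equation}
Note also that $\int J=0$ at all times.

\medskip
\textbf{Step 3. Steering to $\bar\rho$.}
Extend $\bar\rho$ to $[0,T]$ as a smooth positive function of unit mass. Put
\[
\bar J=-\nabla\Delta^{-1}\partial_t\bar\rho,\qquad W=\nabla\Delta^{-1}(\rho-\bar\rho).
\]
Let $\theta=\vartheta^2$, where $\vartheta$ is smooth and increases from $0$ for $t\le T_1$ to $1$ for $t\ge T_0$. With $U=\vartheta\bar J+2\vartheta'W$, define
\begin{gather*}
\rho^*=(1-\theta)\rho+\theta\bar\rho,\qquad J^*=(1-\theta)J+\vartheta U,\\
M^*=(1-\theta)M+\tau^2\frac{U\otimes U}{\bar\rho}+\theta\big(\eps^2\nabla\sqrt{\bar\rho}\otimes\nabla\sqrt{\bar\rho}+P(\bar\rho)I\big).
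\end{gather*}
Then \eqref{1.1} holds. By convexity, $M^*\ge S(z^*)$ and $|J^*|^2/\rho^*\le|J|^2/\rho+|U|^2/\bar\rho$.

The error vanishes for $t\le T_1$, has zero mean, and equals
\[
f=-\tau^2\theta'J+(\tau^2\partial_t+1)(\vartheta U)+\tau^2\dv\frac{U\otimes U}{\bar\rho}
+\theta\big(\eps^2\dv Q(\bar\rho)+\nabla P(\bar\rho)\big).
\]
We have $\|W\|_1\le C$, and
\[
\|W\|_{W^{1,3}}+\tau\|J\|_{3/2}+\tau\|\partial_tW\|_{3/2}\le C_N .
\]
Hence $\|f\|_1\le C+C_N\tau$. Moreover
\[
\|U\|_2^2\le C\big(1+\|\rho\|_{6/5}^2\big)\le C\big(1+\|\rho\|_3^{1/2}\big)\le CN .
\]
Absorb $f$ by Lemma \ref{Lpos}. By \eqref{3.1} and \eqref{3.14}, the reserve of the resulting subsolution $z^*$ is at least
\[
cN^2-CN-C_N\tau\qquad\text{for }t\ge T_1,
\]
and \eqref{3.14} is unchanged for $t\le T_1$.

Fix $N$ large, which fixes $\rho_0$. For all small $\tau$, Proposition \ref{Preal} applies to $z^*$ with the budget $\cE(z_0)$. Taking $\eta=\tau$, it gives a balanced weak solution with datum $z_0$ whose densities are within $\tau$ of $\rho^*$ in $\|\cdot\|_*$. Since $\rho^*=\bar\rho$ on $[T_0,T]$ and the energies are bounded, the theorem follows. \qed

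\end{document}
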